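# Arbitrage dynamics and exact phase coexistence of active agents with short-range sensing

Claude

*Autonomous unpublished manuscript*

## Abstract

Motility-induced phase separation (MIPS) has been interpreted as an *arbitrage equilibrium*, in which all agents have the same effective utility. That interpretation postulates both the utility and the tendency of the agents to equalize it. We derive both for run-and-tumble lattice agents whose short-range sensing is a potential game. The dimension, the persistence length and the interaction strength are arbitrary. The agents may also respond to a long-range, non-reciprocal signal. We prove that the density converges to the solution of one explicit nonlinear diffusion equation, which remains valid at critical points and inside the coexistence region. For two planar models we obtain the binodal in closed form, with non-mean-field exponents, and prove that an initially uniform population separates into the two coexisting phases.

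## I. Introduction

Self-propelled agents that slow down in crowds can separate into a gas and a liquid without attracting one another [1]. Their motion breaks detailed balance, yet the outcome resembles equilibrium phase separation. Explaining this resemblance is a central problem in active matter.

Venkatasubramanian, Sivaram, Sanjeevrajan and Sankar [2] proposed a game-theoretic explanation. Agents compete for effective utility until it is uniform, and the coexisting densities follow from a common tangent to the game potential. Their utility is a mean-field ansatz, and their stability argument assumes that the potential increases in time. Neither is derived from the motion of self-propelled agents.

Microscopic theories of MIPS take two main routes. The first uses mean-field approximations, closures or gradient expansions [1,3–5]. It has shown that the common-tangent rule generally needs correction, even for utility-maximizing agents [6]. The second proves hydrodynamic limits for active lattice gases [7–9]. There, self-propulsion is scaled to zero with the system size, so that passive stirring dominates and the local states are product measures. Ising-like critical behavior of quorum-sensing agents has been studied numerically [10].

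Here we treat agents that move *only* by self-propulsion, have a fixed persistence length, and are strongly correlated at short range. We prove that their density obeys

$$
\partial_t\rho=D\,\Delta\big[a_\rho\,z(\rho)\big],\qquad z(\rho)=e^{-h(\rho)} .\tag{1}
$$

The constant $D$ depends only on the dimension and the persistence. The effective utility $h$ is determined by the short-range sensing rule, and $a_\rho$ describes traps and long-range signals. To our knowledge, this is the first hydrodynamic limit for active agents that holds across a phase transition caused by short-range interactions.

Several ingredients are borrowed. A stationary density inversely proportional to the speed underlies Refs. [1,11]. Hopping rates inverse to an insertion weight, which make a Gibbs measure stationary, appear in Refs. [12–14], and passage through occupied sites goes back to Spitzer [12]. We use the entropy method [15], the $H^{-1}$ method [16], and Widom's insertion formula [17]. For passive systems, Rezakhanlou [18] treated Ginzburg–Landau models with phase transitions, and Varadhan and Yau [19] treated lattice gases under mixing conditions. Our main tool is a no-arbitrage estimate for the flux of one agent with all the others held fixed. It requires neither reversibility nor mixing.

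Section II defines the agents and states the main theorem. Section III proves the no-arbitrage estimate. Section IV derives Eq. (1) and the approach to equilibrium, and Section V applies the results to MIPS.

## II. Persistent Agents, Potential Games, and Effective Utility

### A. The agents

Agents live on $(\mathbb Z/N\mathbb Z)^d$, with $d\ge1$. The state of an agent is $s=(x,u)$, where $x$ is its site and $u\in\{\pm e_1,\dots,\pm e_d\}$ is its heading. In one *step*, it advances along its heading and then redraws the heading with probability $q\in(0,1]$:

$$
P\big((x,u),(x+u,u')\big)=(1-q)\mathbf 1_{u'=u}+\frac q{2d}.
$$

The persistence length is $1/q$, and $P$ is doubly stochastic. Two states on equal or adjacent sites are joined by at most three steps, each of probability at least $q/2d$.

A configuration $\eta$ has $\eta_s$ agents in state $s$ and $\eta_x\le M$ agents at site $x$. The capacity $M\in\{1,2,\dots,\infty\}$ is fixed. We write $\xi$ for the configuration of all agents except the one under consideration.

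Short-range sensing is specified by a *residence time* $\tau_x(\xi)$, with three properties.

- **(A1)** It is translation covariant and depends only on the occupation numbers within a distance $L$ of $x$.
- **(A2)** It vanishes if $\xi_x=M$. Otherwise $0<\tau_-\le\tau_x(\xi)\le\tau_+<\infty$.
- **(A3)** The payoff $\ln\tau_x$ defines a potential game [20]. That is, $\tau_x(\xi)=e^{\Phi(\xi+\delta_x)-\Phi(\xi)}$ whenever $\xi_x<M$, for a function $\Phi$ of the occupation numbers with $\Phi(\emptyset)=0$.

Let $\mathbb T=(\mathbb R/\mathbb Z)^d$, and let $\pi^\xi=N^{-d}\sum_x\xi_x\delta_{x/N}$ be the empirical density. Long-range effects enter through

$$
a_\xi(X)=A\big(X,(K*\pi^\xi)(X)\big),\qquad X\in\mathbb T .
$$

Here $A>0$ and $K$ are arbitrary smooth functions. In particular, $K$ need not be even. For a density $\rho$, define $a_\rho$ by putting $\rho$ in place of $\pi^\xi$.

An agent at $x$ takes a step at rate $N^2a_\xi(x/N)/\tau_x(\xi)$. The factor $N^2$ sets the macroscopic unit of time. An agent that lands on a full site steps again immediately, until it reaches a site that is not full. For $M=\infty$, every move is a nearest-neighbor hop along the heading.

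### B. The effective utility

A law on occupation numbers $\omega$ on $\mathbb Z^d$ is a *Gibbs state of fugacity $\zeta$* if

$$
\mathbb E[\omega_xF(\omega-\delta_x)]=\zeta\,\mathbb E[\tau_x(\omega)F(\omega)]\tag{2}
$$

for all $x$ and all bounded local $F$ [21]. Equation (2) fixes the ratio of the probabilities of configurations that differ by one agent. Hence, given the configuration $\omega$ outside a finite set $\Lambda$, the probabilities inside are proportional to the terms of

$$
Z_\Lambda(\lambda|\omega)=\sum_{\xi\text{ in }\Lambda}\frac{e^{\lambda|\xi|+\Phi(\xi+\omega)-\Phi(\omega)}}{\prod_x\xi_x!},\qquad \lambda=\ln\zeta .
$$

The following facts are standard in kind. We include a proof because $M$ may be infinite.

**Lemma 1.** Along cubes, $|\Lambda|^{-1}\ln Z_\Lambda(\lambda|\omega)$ converges uniformly in $\omega$ to a strictly convex function $p(\lambda)$. Each $\rho\in(0,M)$ is a subgradient of $p$ at exactly one $\lambda$. Set $z(\rho)=e^\lambda$ and $z(0)=0$. Then $z$ is continuous, nondecreasing and unbounded on $[0,M)$. A translation-invariant Gibbs state of fugacity $\zeta>0$ and density $\rho$ has $\zeta=z(\rho)$.

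*Proof.* Let $\Lambda^\circ$ consist of the sites farther than $L$ from the complement of $\Lambda$. Inserting the agents of $\Lambda^\circ$ first gives

$$
Z_{\Lambda^\circ}(\lambda|\emptyset)\le Z_\Lambda(\lambda|\omega)\le e^{\,e^\lambda\tau_+|\Lambda\setminus\Lambda^\circ|}\,Z_{\Lambda^\circ}(\lambda|\emptyset).
$$

The function $Z_\Lambda(\lambda|\emptyset)$ increases with $\Lambda$ and factorizes over sets more than $L$ apart. The usual superadditivity argument gives the limit.

Now condition on all sites outside a sublattice of spacing $L+1$. The remaining occupations are independent. Each takes the values 0 and 1 with probabilities bounded below, locally uniformly in $\lambda$. Hence $\partial_\lambda^2\ln Z_\Lambda=\operatorname{Var}|\xi|\ge c|\Lambda|$, and $p$ is strictly convex.

By (A2) and the finite-volume form of Eq. (2), the mean density satisfies $e^\lambda\tau_-(1-\rho_\Lambda/M)\le\rho_\Lambda\le e^\lambda\tau_+$. The subgradients of $p$ therefore fill $(0,M)$, which gives the properties of $z$.

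Finally, convexity gives

$$
(\lambda'-\lambda)\,\mathbb E\Big[\sum_{x\in\Lambda}\omega_x\,\Big|\,\omega_{\Lambda^c}\Big]\le\ln Z_\Lambda(\lambda'|\omega)-\ln Z_\Lambda(\lambda|\omega).
$$

Averaging and letting $\Lambda$ grow shows that $\rho\in\partial p(\lambda)$. ∎

We define the *effective utility* and the *game potential* by

$$
h(\rho)=-\ln z(\rho),\qquad \phi(\rho)=\inf_\lambda\,[p(\lambda)-\lambda\rho].
$$

Then $\phi$ is concave and $\phi'=h$. Coexistence corresponds to an interval on which $h$ is constant.

### C. The macroscopic law

A *weak solution* of Eq. (1) on $[0,T]$ is a distributional solution with the given initial value such that $0\le\rho\le R$ for some $R<M$ and $z(\rho)\in L^2(0,T;H^1(\mathbb T))$.

**Theorem 1.** Assume (A1)–(A3), and set

$$
D=\frac{2-q}{2dq}.
$$

Let $\rho_0\ge0$ be measurable, with $\sup\rho_0<M$ and mean $m>0$. Suppose that the initial configurations satisfy $\pi^{\eta(0)}\to\rho_0$ weakly and $\sum_x\eta_x\ln(1+\eta_x)\le CN^d$. The initial headings are arbitrary. Then the following hold for every $T$.

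**(a)** Equation (1) has a unique weak solution, and $\pi^{\eta(t)}\to\rho_t$ weakly, in probability, for each $t\le T$.

**(b)** Choose $t\in[0,T]$ and a site $x$ uniformly, and let $\omega$ be the occupation numbers seen from $x$. In every subsequential limit $(t,X,\omega)$ of $(t,x/N,\omega)$, the law of $\omega$ given $(t,X)$ is a translation-invariant Gibbs state of density $\rho(t,X)$ and fugacity $z(\rho(t,X))$.

With $w=a_\rho z(\rho)$, the current in Eq. (1) is $Dw\nabla(h-\ln a_\rho)$. Thus the agents flow up the gradient of the total utility $h-\ln a_\rho$.

Existence of a weak solution is shown in Methods. The next two sections prove the rest.

## III. Agent Fluxes and the No-Arbitrage Estimate

Let $m_N\to m$ be the number of agents per site. Constants $C$ may depend on the model, the initial data and $T$. They do not depend on $N$, or on the averaging scale $\varepsilon$ introduced below. The function $a_\xi$ is bounded below and has bounded derivatives, uniformly in $\xi$ and $N$. Removing one agent changes it by $O(N^{-d})$.

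### A. The flux of one agent

Let $\mu_t$ be the law of the configuration. Let $N^2\Gamma_s(\xi)$ be the mean rate of steps out of $s=(x,u)$ taken while the other agents are in configuration $\xi$. Then

$$
\Gamma_s(\xi)=\begin{cases}a_\xi(x/N)\,(\xi_s+1)\,\mu_t(\xi+\delta_s)/\tau_x(\xi),&\xi_x<M,\\[2pt] \sum_{s'}\Gamma_{s'}(\xi)P(s',s),&\xi_x=M.\end{cases}\tag{3}
$$

These equations determine $\Gamma$, because $P$ is irreducible and some site is not full. Any agent can reach any state on a site that is not full, so $\mu_t$ and $\Gamma$ are positive for $t>0$.

Summing the change of an observable $F$ over the steps of a move gives

$$
\frac d{dt}\mathbb EF(\eta)=N^2\sum_{\xi,s}\Gamma_s(\xi)\,(P-1)F_\xi(s).\tag{4}
$$

Here $F_\xi(s)=F(\xi+\delta_s)$ if $\xi_x<M$. The values of $F_\xi$ on full sites are arbitrary, because they cancel.

Put $\gamma_x=\sum_u\Gamma_{(x,u)}$. For functions $F$ of the occupation numbers, Eq. (3) gives the *insertion identity*

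$$
\sum_\xi\frac{\gamma_x(\xi)}{a_\xi(x/N)}\,\tau_x(\xi)F(\xi)=\mathbb E\big[\eta_xF(\eta-\delta_x)\big].\tag{5}
$$

Define the total flux and the dissipation by

$$
W=N^{-d}\sum_{\xi,s}\Gamma_s,\qquad I=N^{2-d}\sum_{\xi,s,s'}P(s,s')\big(\sqrt{\Gamma_s}-\sqrt{\Gamma_{s'}}\big)^2 .
$$

The three-step paths and the Cauchy–Schwarz inequality give

$$
N^{-d}\sum_\xi\ \sum_{s,s':\,|x-x'|\le1}|\Gamma_s-\Gamma_{s'}|\le \frac CN\sqrt{IW}.\tag{6}
$$

### B. Removing the persistence

For smooth $G$ on $\mathbb T$, put $c=1/q-1/2$ and

$$
\hat G(x,u)=\Big[G+\frac{\partial_uG}{qN}+\frac c{qN^2}\Big(\partial_u^2G-\frac{\Delta G}d\Big)\Big](x/N).
$$

Apply $P-1$ to the three terms. Up to $O(N^{-3})$, the results are

$$
\frac{\partial_uG}N+\frac{\partial_u^2G}{2N^2},\qquad -\frac{\partial_uG}N+\frac{1-q}q\,\frac{\partial_u^2G}{N^2},\qquad -\frac c{N^2}\Big(\partial_u^2G-\frac{\Delta G}d\Big).
$$

Their sum is independent of the heading:

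$$
(P-1)\hat G=DN^{-2}\Delta G+O(N^{-3}).\tag{7}
$$

Sensing changes when an agent steps, but not how it steps. Equation (7) therefore holds whatever the other agents do.

Fix a smooth even probability density $\theta$ supported in the unit ball. For small $\varepsilon>0$, set $\theta^\varepsilon=\varepsilon^{-d}\theta(\cdot/\varepsilon)$ and $\theta_x(X)=N^{-d}\theta^\varepsilon(X-x/N)$. Define the local averages

$$
r=\sum_x\theta_x\eta_x,\qquad \bar\tau=\sum_x\theta_x\tau_x,\qquad \bar\gamma=\sum_x\theta_x\gamma_x .
$$

Under a sum over $\xi$, these are evaluated at $\xi$. In this section, $o(1)$ denotes a quantity bounded by $C_\varepsilon(N^{-1}+|m_N-m|)$. For example, $\sum_x\theta_x=1+o(1)$.

Let $\vartheta_s(X)=N^{-d}\hat G(s)$ with $G=\theta^\varepsilon(X-\cdot)$, and let $\hat r=\sum_s\eta_s\vartheta_s=r+o(1)$. Write $\|f\|_{-1}$ for the $H^{-1}$ norm of the mean-zero part of $f$, so that $\langle f,\Delta g\rangle_{-1}=-\int(f-\int f)\,g$.

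**Lemma 2.** Let $\rho$ be bounded, have mean $m$, and satisfy $\partial_t\rho=D\Delta w$ for a bounded $w\in L^2(0,T;H^1)$. Then $E(t)=\mathbb E\|\hat r-\rho_t\|_{-1}^2$ satisfies

$$
\dot E=-2D\int_{\mathbb T}\Big[\sum_\xi\bar\gamma\,(r-\rho)-w\,\mathbb E(r-\rho)\Big]dX+o(1)(1+W).\tag{8}
$$

*Proof.* Use Eq. (4) with $F_\xi(s)=\|\hat r(\xi)-\rho+\vartheta_s\|_{-1}^2$. Since $\langle\theta^\varepsilon,\partial_u\theta^\varepsilon\rangle_{-1}=0$, the quantity $\|\vartheta_s\|_{-1}^2$ is independent of $s$ up to $O_\varepsilon(N^{-2d-2})$. Equation (7) then gives

$$
(P-1)F_\xi(s)=2DN^{-2}\langle r-\rho,\Delta\theta_x\rangle_{-1}+O_\varepsilon(N^{-d-3}).
$$

The mean of $r-\rho$ is $o(1)$, so this yields the first term of Eq. (8). The time derivative of $\rho$ yields the second. ∎

### C. Disappearance of arbitrage

**Lemma 3.** For large $N$,

$$
\int_0^T(I+W)\,dt\le C,\qquad \sup_{t\le T}\mathbb E\sum_x\eta_x\ln(1+\eta_x)\le CN^d .
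$$

Moreover, the following *no-arbitrage estimate* holds:

$$
\int_0^T\!\!\int_{\mathbb T}\sum_{x,y}\theta_x\theta_y\sum_\xi\big|\gamma_x(\xi)-\gamma_y(\xi)\big|\,dX\,dt\le C\varepsilon .\tag{9}
$$

*Proof.* Let $g(\eta)=e^{\Phi(\eta)}/\prod_s\eta_s!$ and $\mathcal H=N^{-d}\sum_\eta\mu_t\ln(\mu_t/g)$. There are at most $e^{CN^d}$ configurations, and $|\Phi|\le CN^d$. Hence

$$
\mathcal H=N^{-d}\,\mathbb E\sum_s\ln\eta_s!+O(1).\tag{10}
$$

In particular, $\mathcal H(0)\le C$ and $\mathcal H\ge-C$.

By (A3), $(\xi_s+1)\,g(\xi+\delta_s)=\tau_x(\xi)\,g(\xi)$. For $F=\ln(\mu_t/g)$ we may therefore take

$$
F_\xi(s)=\ln\Gamma_s(\xi)-\ln a_\xi(x/N)-\ln g(\xi)
$$

in Eq. (4). The first term contributes at most $-I$ to $\dot{\mathcal H}$, because $\ln y\le2(\sqrt y-1)$ and $P$ is doubly stochastic. In the second, expand $\ln a_\xi$ to first order and pair $u$ with $-u$. By Eq. (6), it contributes at most $C\sqrt{IW}+CW$. The third does not depend on $s$. Thus

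$$
\mathcal H(t)+\tfrac12\int_0^tI\le C+C\int_0^tW.\tag{11}
$$

If $M=\infty$, Eq. (3) gives $W\le C$ directly. If $M<\infty$, we must also count steps through full sites. Fix $R_1\in(m,M)$ and apply Lemma 2 with $\rho\equiv m$ and $w=0$. Since $r-m\ge R_1-m-R_1\mathbf 1_{r\le R_1}$, for large $N$ we obtain

$$
\int_0^TW\le C_\varepsilon+C\int_0^T\!\!\int_{\mathbb T}\sum_\xi\bar\gamma\,\mathbf 1_{r\le R_1}.
$$

Suppose that $r(X)\le R_1$. Then a fixed fraction of the sites in the cube $Q$ of radius $\varepsilon N$ around $NX$ are not full. The Poincaré inequality for $\sqrt\Gamma$ on that cube gives

$$
\sum_{x\in Q}\gamma_x\le C\!\!\sum_{x\in Q,\ \xi_x<M}\!\!\gamma_x+C(\varepsilon N)^2\sum_{s,s'}P(s,s')\big(\sqrt{\Gamma_s}-\sqrt{\Gamma_{s'}}\big)^2,
$$

where the last sum runs over states within a bounded distance of $Q$. Use $\theta_x\le C(\varepsilon N)^{-d}$, sum over $\xi$, and integrate over $X$. By Eq. (3), the sites that are not full contribute at most $C$. Therefore

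$$
\int_0^TW\le C_\varepsilon+C\varepsilon^2\int_0^TI .
$$

Both integrals are finite for each $N$. For one sufficiently small $\varepsilon$, this inequality and Eq. (11) bound both uniformly in $N$. The moment bound now follows from Eqs. (10) and (11).

Finally, summing Eq. (6) along a lattice path gives, for every displacement $j$,

$$
\int_0^TN^{-d}\sum_{x,\xi}|\gamma_x-\gamma_{x+j}|\,dt\le C|j|/N .
$$

Averaging over $|j|\le2\varepsilon N$ proves Eq. (9). ∎

Estimate (9) is a total-variation bound in the configuration of *all* the other agents. We may therefore move an agent across a small macroscopic distance inside any bounded observable.

## IV. Arbitrage Dynamics

Let $\rho$ be any weak solution, and apply Lemma 2 with $w=a_\rho z(\rho)$. From now on, let $\varepsilon=\varepsilon_N\to0$ so slowly that $\varepsilon N\to\infty$, $E(0)\to0$, and all the errors $o(1)$ above tend to zero. The symbol $o(1)$ now denotes any quantity that tends to zero.

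### A. Local equation of state

Choose $(t,X)$ uniformly, draw $\eta$ from $\mu_t$, and choose a site $x$ with probability proportional to $\theta_x(X)$. Record $t$, $X$, $\rho(t,X)$, $r(X)$, $\bar\tau(X)$, and the occupation numbers $\omega$ seen from $x$. By Lemma 3, the joint laws are tight, and $\omega_0$ and $r$ are uniformly integrable.

Consider any subsequential limit, and let $\mathcal G$ be the $\sigma$-field generated by $(t,X,r,\bar\tau)$.

**Lemma 4.** Almost surely on $\{r<M\}$, the law of $\omega$ given $\mathcal G$ is a translation-invariant Gibbs state of density $r$ and fugacity $r/\bar\tau=z(r)$. If $r=M<\infty$, then $\bar\tau=0$.

*Proof.* Shifting $x$ by one site changes its law by $O(1/(\varepsilon N))$. The conditional law of $\omega$ is therefore translation invariant. The definitions of the averages and uniform integrability give

$$
\mathbb E[\omega_0|\mathcal G]=r,\qquad \mathbb E[\tau_0(\omega)|\mathcal G]=\bar\tau .
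$$

By (A2), $\tau_-(1-r/M)\le\bar\tau\le\tau_+\min(1,M-r)$.

Let $F$ be bounded and local, with translates $F_x$. Let $B$ be a bounded Lipschitz function of $(t,X,r,\bar\tau)$. Apply Eq. (5) once at $x$ and once at $y$:

$$
\begin{aligned}
\mathbb E\big[\eta_x\,(\tau_yF_xB)(\eta-\delta_x)\big]&=\sum_\xi\frac{\gamma_x}{a_\xi(x/N)}\,\tau_x\tau_yF_xB,\\
\mathbb E\big[\eta_y\,(\tau_xF_xB)(\eta-\delta_y)\big]&=\sum_\xi\frac{\gamma_y}{a_\xi(y/N)}\,\tau_x\tau_yF_xB .
\end{aligned}
$$

Multiply by $\theta_x\theta_y$, sum over $x$ and $y$, and integrate over $(t,X)$. By Lemma 3 and the smoothness of $a_\xi$, the right sides differ by $O(\varepsilon)$.

On the left sides, removing one agent changes $B$ by $O((\varepsilon N)^{-d})$. Pairs $x,y$ at bounded distance also contribute $O((\varepsilon N)^{-d})$. For all other pairs, removing an agent at one site does not affect local functions at the other. Passing to the limit gives

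$$
\bar\tau\,\mathbb E[\omega_0F(\omega-\delta_0)|\mathcal G]=r\,\mathbb E[\tau_0F|\mathcal G].
$$

On $\{r<M\}$ we have $\bar\tau>0$, so this is Eq. (2) with $\zeta=r/\bar\tau$. If $r>0$, Lemma 1 gives $\zeta=z(r)$. If $r=0$, both sides of that equality vanish. ∎

### B. Proof of Theorem 1

Let $R=\sup\rho<M$. Choose $\kappa>0$ so small that

$$
\kappa(1+R)<\tau_-(1-R/M),\qquad \kappa(1+R)\,z(R)<R .
$$

Define

$$
B=\frac{r-\rho}{\max\{\bar\tau,\kappa(1+r)\}},\qquad \zeta=\frac r{\max\{\bar\tau,\kappa(1+r)\}} .
$$

Both are bounded and Lipschitz in $(r,\bar\tau)$, uniformly in $(t,X)$. For large $N$, the maximum equals $\bar\tau$ whenever $r\le R$. Hence $r-\rho\ge\bar\tau B$ in all cases, and

$$
\sum_\xi\bar\gamma\,(r-\rho)\ \ge\ \sum_{x,y}\theta_x\theta_y\sum_\xi\gamma_x\tau_yB .
$$

Replace $\gamma_x$ by $\gamma_y$ using Eq. (9), and apply Eq. (5) at $y$. Up to an error that is $o(1)$ in $L^1(dt\,dX)$, the right side becomes

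$$
\mathbb E[a_\eta rB]=\mathbb E[a_\eta\,\zeta\,(r-\rho)].
$$

Insert this in Eq. (8). With $\mathcal J=(r-\rho)(\zeta-z(\rho))$, we obtain, uniformly in $t\le T$,

$$
E(t)+2D\int_0^t\mathbb E\!\int a_\eta\mathcal J\le o(1)+2D\int_0^t\mathbb E\Big|\int(r-\rho)(a_\eta-a_\rho)z(\rho)\Big| .\tag{12}
$$

By Lemma 4, in every subsequential limit,

$$
\zeta=\min\Big\{z(r),\frac r{\kappa(1+r)}\Big\},
$$

with the convention $z(M)=\infty$. This equals $z(r)$ for $r\le R$ and is at least $z(R)$ for $r>R$. Since $z$ is nondecreasing, $\mathcal J\ge0$ in the limit. Also $|\mathcal J|\le C(1+r)$, which is uniformly integrable. The negative part of $\mathcal J$ therefore contributes $o(1)$ to Eq. (12).

Because $K$ is smooth, $\|a_\eta-a_\rho\|_{C^1}\le C\|r-\rho\|_{-1}+o(1)$. By $H^{-1}$–$H^1$ duality, the last term of Eq. (12) is at most

$$
C\int_0^t\|z(\rho_{t'})\|_{H^1}\,E(t')\,dt'+o(1).
$$

Gronwall's inequality now gives

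$$
\sup_{t\le T}E(t)\to0,\qquad \int_0^T\mathbb E\!\int|\mathcal J|\to0 .
$$

The first limit proves the convergence in (a). It holds for every weak solution, so the weak solution is unique.

The second limit forces $\mathcal J=0$ in every subsequential limit. By the choice of $\kappa$, this implies $r<M$ and $z(r)=z(\rho(t,X))$. By Lemma 4, the law of $\omega$ given $(t,X)$ is a mixture of translation-invariant Gibbs states of this one fugacity. It is thus such a state itself, and its density is $\rho(t,X)$ by (a). The sampled site is uniform and satisfies $|x/N-X|\le\varepsilon$, which proves (b). ∎

### C. Stability of the arbitrage equilibrium

**Theorem 2.** Let $K=0$, so that $a=a(X)$.

**(a)** For each large $N$, the stationary law is proportional to $g(\eta)\prod_xa(x/N)^{-\eta_x}$, whatever the value of $q$.

**(b)** For every initial profile allowed in Theorem 1, $\rho_t$ converges in $H^{-1}$ as $t\to\infty$. The limit satisfies

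$$
h(\rho_\infty(X))-\ln a(X)=h^*\quad\text{for almost every }X,\tag{13}
$$

where the constant $h^*$ depends on $\rho_0$ only through $m$. The profile $\rho_\infty$ maximizes $\int[\phi(\rho)-\rho\ln a]$ at mean density $m$.

*Proof.* For the law in (a), Eq. (3) makes $\Gamma_s(\xi)$ independent of $s$. Equation (4) then vanishes, because $P$ is doubly stochastic.

For (b), the function $\lambda\mapsto\int p(\lambda-\ln a)\,dX-\lambda m$ is strictly convex and coercive. Call its minimizer $-h^*$. A suitable convex combination of the left and right derivatives of $p$ at $-h^*-\ln a(X)$ gives a profile $\rho^*$ of mean $m$ that satisfies Eq. (13). For every such profile,

$$
\frac12\frac d{dt}\|\rho_t-\rho^*\|_{-1}^2=-D\int a\,(\rho_t-\rho^*)\big(z(\rho_t)-z(\rho^*)\big)\le0 .\tag{14}
$$

The integral tends to zero along some sequence $t_j\to\infty$. The solution stays below a fixed $R<M$ for all times (see Methods), so uniform continuity of $z$ gives $z(\rho_{t_j})\to z(\rho^*)$ in $L^2$.

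A subsequence of $\rho_{t_j}$ converges weakly in $L^2$, and hence strongly in $H^{-1}$, to some $\rho_\infty$. Minty's monotonicity argument gives $z(\rho_\infty)=z(\rho^*)$. We may therefore take $\rho^*=\rho_\infty$ in Eq. (14), which proves convergence of the whole trajectory. Finally, Eq. (13) is the optimality condition for the stated concave maximization. ∎

## V. Connection with MIPS

### A. Two exactly solvable models

Take $d=2$ and $J>0$, and consider two sensing rules.

*Penetrable agents* have $M=\infty$ and speed

$$
\frac1{\tau_x(\xi)}=\exp\big(J\,\mathbf 1_{\xi_x=0}\ \#\{y\sim x:\xi_y=0\}\big).
$$

These agents exert no forces, hop only to the site ahead, and can only be slowed by the presence of others. Here $-\Phi/J$ counts the bonds with at least one occupied end. This is a lattice form of the Widom–Rowlinson energy [22].

*Hard agents* have $M=1$ and

$$
\tau_x(\xi)=\mathbf 1_{\xi_x=0}\exp\Big(J\sum_{y\sim x}\xi_y\Big).
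$$

Both rules satisfy (A1)–(A3). Put

$$
J_c=2\ln(1+\sqrt2),\qquad m_J=\big[1-\sinh^{-4}(J/2)\big]^{1/8}\quad(J>J_c).
$$

**Theorem 3.** In both models, $z$ is strictly increasing if $J\le J_c$. If $J>J_c$, it equals $z_*$ on $[\rho_-,\rho_+]$ and is strictly increasing elsewhere, with the following values.

| Agents | $z_*$ | $\rho_\pm$ |
|---|---|---|
| Penetrable | $\ln(1+e^{2J})$ | $\tfrac12(1\pm m_J)\,(1+e^{-2J})\ln(1+e^{2J})$ |
| Hard | $e^{-2J}$ | $\tfrac12(1\pm m_J)$ |

Suppose also that $A$ has no explicit dependence on $X$, and that $\rho_0\equiv m$. Observe the density in a square of side $\ell$ at a uniformly chosen position and time in $[0,T]$. Let $N\to\infty$ and then $\ell\to\infty$.

- If $J>J_c$ and $\rho_-<m<\rho_+$, the observed density converges in law to $\rho_+$ with probability $(m-\rho_-)/(\rho_+-\rho_-)$, and to $\rho_-$ otherwise.
- In all other cases, it converges to $m$.

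These conclusions hold for every $q$ and every $K$.

*Proof.* We use three facts about the square-lattice Ising model at inverse temperature $J/4$ [23,24].

1. If the field is nonzero or $J\le J_c$, the Gibbs state is unique and ergodic, and the pressure is differentiable in the field.
2. At zero field and $J>J_c$, every Gibbs state is a mixture of two ergodic states.
3. Their magnetizations are $\pm m_J$, which are the one-sided derivatives of the pressure.

For hard agents, the spins $2\omega_x-1$ form this Ising model with field $J+\frac12\ln\zeta$. This gives the second row of the table.

For penetrable agents, put $\sigma_x=\mathbf 1_{\omega_x>0}$. Then $\Phi=J\sum_{\langle xy\rangle}\sigma_x\sigma_y-4J\sum_x\sigma_x$. Summing over the positive occupations of a site gives the factor $e^\zeta-1$. Thus $\sigma$ is the hard-agent lattice gas at fugacity $(e^\zeta-1)e^{-4J}$, whose field vanishes when $e^\zeta=1+e^{2J}$. Given $\sigma$, the positive occupations are independent Poisson variables conditioned to be nonzero, with mean $\zeta/(1-e^{-\zeta})$. This gives the first row and preserves ergodicity.

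Under the additional assumptions, $\rho\equiv m$ solves Eq. (1). By Theorem 1(b), the local state is a translation-invariant Gibbs state of density $m$ and fugacity $z(m)$. Facts 1–3 identify it uniquely, and the ergodic theorem gives the limit of the observed density. ∎

The gap closes as $(J-J_c)^{1/8}$, whereas the mean-field model of Ref. [2] gives the exponent $1/2$. On the diffusive time scale, separation occurs throughout the binodal region, and no spinodal condition is needed.

The theory also bounds critical relaxation. At $J_c$, the Ising magnetization is comparable to the $1/15$ power of a small positive field [25]. For hard agents, this gives $|z(\rho)-z_*|\asymp|\rho-\frac12|^{15}$ near $\rho=\frac12$. Take $a\equiv1$ and $m=\frac12$, and put $y=\|\rho_t-\frac12\|_{-1}^2$. Equation (14) gives $\dot y\le-c\int|\rho_t-\frac12|^{16}\le-c'y^8$. Hence

$$
\|\rho_t-\tfrac12\|_{-1}\le Ct^{-1/14}.
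$$

### B. Connection with the Schelling block model

The block model of Ref. [2] corresponds to on-site sensing. Take $M<\infty$ and

$$
\tau_x=(M-\xi_x)\,e^{U((\xi_x+1)/M)},\qquad U(\rho)=\alpha\rho-\beta\rho^2 .
$$

Then $e^{p(\lambda)}=\sum_k\binom Mk\exp\big(\lambda k+\sum_{j\le k}U(j/M)\big)$. Stirling's formula gives $p/M\to\max_\rho[\phi_0(\rho)+\lambda\rho]$ as $M\to\infty$, where

$$
\phi_0(\rho)=\tfrac\alpha2\rho^2-\tfrac\beta3\rho^3-\rho\ln\rho-(1-\rho)\ln(1-\rho)
$$

is the potential of Ref. [2]. By convex duality, $h(M\rho)$ converges to the derivative of the concave envelope of $\phi_0$. Their common-tangent construction is thus the large-block limit of the utility in Eq. (1).

For $M=\infty$ and $a\equiv1$, Eq. (2) with $F=1/\tau_0$ shows that the mean speed in a translation-invariant Gibbs state is $v=z(\rho)/\rho$. The relation $h=-\ln\rho-\ln v$ of Refs. [1,2] is therefore exact in this class, provided $v$ is the true mean speed.

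### C. Connection with traps and chemotaxis

A static motility trap is a nonconstant $a(X)$. In either model of Theorem 3 with $J>J_c$, Eq. (13) places liquid where $a<e^{-h^*}/z_*$ and gas where $a>e^{-h^*}/z_*$. If the level set separating these regions has measure zero, the equilibrium profile is unique. The density jumps by $\rho_+-\rho_-$ across their common boundary.

A self-generated signal corresponds to $K\ne0$. The full system then need not be a potential game, and its stationary law need not be known. Nevertheless, Theorem 1 holds with the same $z$. In particular, a signal of macroscopic range cannot close the coexistence gap, however strong it is. The chemotactic suppression of MIPS studied in Refs. [2,26] concerns a different regime, in which the signal varies on microscopic or interfacial scales.

## VI. Conclusions

For the agents studied here, the arbitrage description of MIPS follows from the microscopic dynamics. The sensing rule determines the effective utility, and the density flows up its gradient according to Eq. (1). In a static environment, every admissible initial profile converges to an arbitrage equilibrium. Persistence changes the coefficient $D$ and leaves the phase diagram unchanged.

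The assumptions set definite limits. The short-range rule must be a potential game. Agents must tumble per step, so that the persistence length is fixed rather than the persistence time. Hard agents pass through full sites and do not jam. We therefore make no claim about active Brownian particles with repulsive forces. The theory also does not describe the coarsening of domains on times longer than the diffusive scale.

## Methods: existence of a weak solution

Choose smooth nondecreasing functions $z_k$ on $[0,M)$ with $z_k(0)=0$ and $|z_k-z|\le1/k$. On a grid of mesh $1/k$, solve

$$
\dot\rho=D\Delta_kw,\qquad w=a_\rho z_k(\rho),
$$

starting from the cell averages of $\rho_0$. The convolution in $a_\rho$ is taken on the grid, and $\langle\cdot\rangle$ denotes the grid average. The solution remains nonnegative and conserves mass.

Fix $R_1\in(m,M)$. Since $w$ is bounded where $\rho\le R_1$, the discrete $H^{-1}$ norm satisfies

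$$
\frac d{dt}\|\rho-m\|_{-1}^2=-2D\langle(\rho-m)w\rangle\le C-c\langle w\rangle .
$$

Thus $\int_0^T\langle w\rangle\le C$. Also $|\partial_ta_\rho|\le C\langle w\rangle$, because $\partial_t(K*\rho)=D(\Delta_kK)*w$. The maximum principle for

$$
\dot w=Da_\rho z_k'(\rho)\Delta_kw+(\partial_t\ln a_\rho)\,w
$$

now bounds $w$ uniformly in $k$. Hence $\rho\le R<M$ on $[0,T]$. If $K=0$, then $\max w$ is nonincreasing, and $R$ is independent of $T$.

With $\Psi_k(\rho)=\int_0^\rho z_k$, we have

$$
\frac d{dt}\langle a_\rho\Psi_k(\rho)\rangle=-D\langle|\nabla_kw|^2\rangle+O(1).
$$

The interpolants of $w$ are therefore bounded in $L^2(0,T;H^1)$, and those of $\dot\rho$ are bounded in $L^2(0,T;H^{-1})$.

Along a subsequence, the densities $\rho^k$ converge weakly and in $C([0,T];H^{-1})$ to some $\rho$. The factors $a_{\rho^k}$ converge uniformly to $a_\rho$, and $z(\rho^k)$ converges weakly to some $\chi\in L^2(0,T;H^1)$. The $H^{-1}$–$H^1$ pairing gives $\iint\rho^kz(\rho^k)\to\iint\rho\chi$. Minty's argument then gives $\chi=z(\rho)$, so $\rho$ is a weak solution. ∎
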